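# The minimax rate of atomic norm denoising with unknown waveform modulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wakin and Tang studied atomic norm denoising of $J$ complex exponentials, each modulated by an unknown waveform from a random $K$-dimensional subspace with coherence $\mu$. From $N\gtrsim\mu J^2K\log(NJK)$ samples they obtained a mean squared error of order $\sigma^2\mu^2J^2K\log N\log(NJK)/N$, and they left linear dependence on $J$ open. We prove that the same convex program attains
$$\sigma^2\,\frac{J\,(K+\log(N/J))}{N}$$
as soon as $N\gtrsim\mu JK\log N$, and that no estimator does better by more than an absolute constant factor. The waveform coefficients are arbitrary. The main tool is a dual certificate built as a sum over self-avoiding paths.

## 1. Introduction

### 1.1 Setting

Let $I=\{-2M,\dots,2M\}$ and $N=4M+1$. An *array* is a matrix $X=(X_m)_{m\in I}$ with columns $X_m\in\mathbb C^K$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\langle U,X\rangle=\sum_mX_m^HU_m$.

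The atoms are the arrays $\Psi(h,\tau)=(he^{-2\pi im\tau})_{m\in I}$ with $\|h\|=1$ and $\tau\in\mathbb R/\mathbb Z$. The atomic norm $\|\cdot\|_{\mathcal A}$ is the gauge of their convex hull. Given a known matrix $B\in\mathbb C^{N\times K}$ with rows $b_m^H$, put
$$(\mathcal BX)_m=b_m^HX_m,\qquad(\mathcal B^*q)_m=q_mb_m .$$
The signal model of [1] is
$$x^\circ=\mathcal BX^\circ,\qquad X^\circ=\sum_{j=1}^Jc_j\Psi(h_j,\tau_j),\qquad c_j\ge0,\quad\|h_j\|=1.\tag{1}$$

We observe $y=x^\star+z$, where $z\sim\mathcal{CN}(0,\sigma^2I_N)$ is independent of $B$. In [1], $x^\star=x^\circ$; we also allow $x^\star\ne x^\circ$. The estimator is
$$\hat x=\mathcal B\hat X,\qquad\hat X\in\arg\min_X\ \tfrac12\|y-\mathcal BX\|^2+\lambda\|X\|_{\mathcal A}.\tag{2}$$

We use three hypotheses. Here $\delta\in(0,1/2]$, and $C_0$ is a sufficiently large absolute constant.

- **(A)** The $b_m$ are independent, $\mathbb E\,b_mb_m^H=I_K$, and $\|b_m\|^2\le\nu$ almost surely.
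- **(S)** The wrap-around distances between the $\tau_j$ are at least $1/M$.
- **(N)** $N\ge C_0\,\nu J\log(N/\delta)$.

Taking traces in (A) gives $\nu\ge K$. The incoherence condition $\max_k|b_m(k)|^2\le\mu$ of [1] allows $\nu=\mu K$.

Condition (S) is the usual separation condition [3, 4]. The theorem in [1] is printed with $1/N$ in place of $1/M$, but its proof imports the certificate of [3], which needs $1/M$. Section 8 shows that the statement with $1/N$ is false, so we compare with [1] under (S).

### 1.2 Previous results

**Denoising.** Li, Wakin and Tang [1] assume i.i.d. isotropic incoherent $b_m$ that also satisfy $\mathbb E[b_mb_m^H/\|b_m\|^2]=I_K/K$. They take $\lambda=2\eta\sigma\|B\|\sqrt{\log N}$ with $\eta$ large, and $N\ge C\mu J^2K\log(NJK)$. Their bound, with probability $1-O(1/N)$, is
$$\frac1N\|\hat x-x^\circ\|^2\le C\eta^2\sigma^2\mu^2\,\frac{J^2K}{N}\,\log N\,\log(NJK).\tag{3}$$
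I know of no later improvement for this model. The follow-up [6] treats a different, two-dimensional model with random $h_j$.

In the unmodulated case ($K=1$, $b_m=1$), Tang, Bhaskar and Recht [2] proved an upper bound of order $\sigma^2J\log N/N$ and a minimax lower bound of order $\sigma^2J\log(N/4J)/N$.

**Noiseless recovery.** Yang, Tang and Wakin [3] proved exact recovery by atomic norm minimization for random $h_j$ when $N\gtrsim\mu JK\log(NJK/\delta)\log^2(NK/\delta)$. For arbitrary $h_j$, [1] needs $N\gtrsim\mu J^2K\log(NJK/\delta)$.

Noiseless guarantees nearly linear in $JK$ are known for a different program, the vectorized Hankel lift [7], and [8] states one with a single logarithm. For scalar spikes with arbitrary signs, Poon, Keriven and Peyré [9] need order $J(\log J\log(J/\delta)+\log(N/\delta))$ i.i.d. Fourier samples.

### 1.3 New results

**Theorem 1 (upper bound).** There are absolute constants $C_1,C_2$ with the following property. Fix $(\tau_j,h_j)_{j\le J}$ and assume (A), (S) and (N). With probability at least $1-\delta$ over $B$, for all $c_j\ge0$, $x^\star\in\mathbb C^N$, $\sigma>0$, $t>0$ and
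$$\lambda\ge\lambda_0:=C_1\sigma\sqrt{N\,(K+\log(N/J))},$$
we have
$$\mathbb P_z\Big(\|\hat x-x^\star\|^2\le\|x^\circ-x^\star\|^2+C_2\frac{\lambda^2J}{N}+2\sigma^2t\Big)\ge1-e^{-t}.$$

In particular, take $x^\star=x^\circ$, $\lambda=\lambda_0$, $\delta=1/N$ and $t=\log N$, and note that $\log N\le J(1+\log(N/J))$. If $N\ge C\mu JK\log N$, then with probability at least $1-2/N$,
$$\boxed{\ \frac1N\|\hat x-x^\circ\|^2\le C\sigma^2\,\frac{J\,(K+\log(N/J))}{N}.\ }\tag{4}$$

Two choices of $\lambda$ that do not involve $J$ are also covered.

- The choice $\lambda=C_1\sigma\sqrt{N(K+\log N)}$ gives $C\sigma^2J(K+\log N)/N$.
- The choice in [1] is admissible for large $\eta$, because $NK/2\le\|B\|^2\le2NK$ on the event used in the proof. It gives $C\eta^2\sigma^2JK\log N/N$. Thus (3) improves by a factor $\mu^2J\log(NJK)$ without any retuning.

**Theorem 2 (matching lower bound).** Assume (A), and (N) with $\delta=1/2$. For every estimator $\tilde x(y,B)$ there is a deterministic $X^\circ$ of the form (1), satisfying (S), such that for $y=x^\circ+z$,
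$$\mathbb P_{B,z}\Big(\frac1N\|\tilde x-x^\circ\|^2\ge c\,\sigma^2\,\frac{J\,(K+\log(N/J))}{N}\Big)\ge\frac14 .$$
Here $c>0$ is an absolute constant.

**Theorem 3 (noiseless recovery).** Under (A), (S) and (N), with probability at least $1-\delta$, the array $X^\circ$ is the unique minimizer of $\|X\|_{\mathcal A}$ subject to $\mathcal BX=x^\circ$.

Conversely, let $\nu\ge\max(K,2)$ and $J\le M$. There is an instance satisfying (A) and (S) for which this conclusion requires $N\ge\frac14\nu J\log(1/\delta)$.

So (4) is the exact minimax order for every design satisfying (A) and (N). It also closes the logarithmic gap in [2] for the unmodulated case. The sample size drops from quadratic to linear in $J$, and for $\delta\le1/N$ it is optimal for exact recovery. The second isotropy condition of [1] is not needed.

### 1.4 Method

We need a dual certificate of squared norm $O(J/N)$. As in the golfing scheme [10, 11], we start from a deterministic certificate and repeatedly correct the random error.

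Golfing uses independent batches of identically distributed measurements. Here each index $m$ has exactly one $b_m$, so such batches are not directly available. We instead correct each error term using only indices that this term has not yet visited. The result is a sum over self-avoiding paths, which can be decoupled. Using moments of order $(\log N)/k$ for the $k$-th term follows [12].

The factor $\log(N/J)$ comes from combining Šidák's inequality with Gaussian concentration, a combination familiar from discrepancy theory (see [13]).

## 2. Preliminaries

Throughout, $C$ denotes an absolute constant that may change between occurrences. By (N) we may assume $M\ge64$, $JK\le M$, and that $N/J$ is large.

To a scalar or vector array $U$ we attach the trigonometric polynomial and the norm
$$U(\tau)=\sum_{m\in I}U_me^{2\pi im\tau},\qquad\|U\|_*=\sup_\tau\|U(\tau)\|.$$
Since $\langle U,\Psi(h,\tau)\rangle=h^HU(\tau)$, the norm $\|\cdot\|_*$ is dual to $\|\cdot\|_{\mathcal A}$. Put
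$$\omega(\tau)=\min\{1,\ N^2\min_j\operatorname{dist}(\tau,\tau_j)^2\}.$$

Let $\mathcal T_0\subset\mathbb C^I$ be the span of the $2J$ vectors $(e^{-2\pi im\tau_j})_m$ and $(me^{-2\pi im\tau_j})_m$. Let $\mathcal T$ be the space of arrays whose rows lie in $\mathcal T_0$.

Call $U$ **null** if $U(\tau_j)=U'(\tau_j)=0$ for all $j$. Equivalently, $U\perp\mathcal T$ (or $U\perp\mathcal T_0$ for a scalar array).

Let $\Omega$ be a grid of $4N$ equally spaced points on the circle. Bernstein's inequality, applied to $h^HU(\tau)$ for unit $h$, gives $\|U^{(l)}(\tau)\|\le(\pi N)^l\|U\|_*$. Taylor's formula then gives
$$\|U\|_*\le2\max_{\tau\in\Omega}\|U(\tau)\|,\tag{5}$$
$$\|U(\tau)\|\le5\,\omega(\tau)\,\|U\|_*\qquad\text{if $U$ is null.}\tag{6}$$

### 2.1 Deterministic interpolation

Put $M_1=M+1$ and
$$\varphi(\tau)=\frac{\sin(M_1\pi\tau)}{M_1\sin\pi\tau},\qquad G(\tau)=\varphi(\tau)^4=\sum_{m\in I}\kappa_me^{2\pi im\tau}.$$
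The sequence $\kappa$ is the self-convolution of the normalized Fejér coefficients. Hence $0\le\kappa_m\le1/M$ and $\sum\kappa_m=1$. Also $s^2:=-G''(0)=4\pi^2(M_1^2-1)/3$.

We use the following result of Candès and Fernandez-Granda. The polynomial is constructed in [4, Section 2], and its decay is recorded in [5, Lemma 2.4].

> **Fact.** Assume (S) and $M\ge64$, and let $|v_j|=1$. Let $f(\tau)=\sum_j[\alpha_jG(\tau-\tau_j)+\beta_jG'(\tau-\tau_j)]$ be determined by $f(\tau_j)=v_j$ and $f'(\tau_j)=0$. Then $|f(\tau)|\le1-c_*\omega(\tau)$ for all $\tau$, where $c_*\in(0,1]$ is absolute.

Let $\Gamma$ multiply the $m$-th entry or column by $M\kappa_m\in[0,1]$. Note that $\mathcal B\Gamma=\Gamma\mathcal B$.

**Lemma 4.** Under (S), there is an absolute constant $A\ge1$ such that the following hold.

(a) Every $t\in\mathcal T_0$ satisfies $\|t\|_\infty^2\le(AJ/N)\|t\|^2$.

(b) For each $m\in I$ there is $t^m\in\mathcal T_0$ such that $\|t^m\|^2\le AJ/N$, $\|\Gamma t^m\|_*\le A$, and $e_m-\Gamma t^m$ is null.

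(c) There is $T^0\in\mathcal T$ with $\|T^0\|^2\le AJ/N$ such that $V=\Gamma T^0$ satisfies $V(\tau_j)=h_j$ and $\|V(\tau)\|\le1-c_*\omega(\tau)$.

*Proof.* We first bound the tails of $G$. With $u=1/(M_1|\sin\pi\tau|)$, differentiation gives
$$|\varphi|\le u,\qquad|\varphi'|\le\pi M_1u(1+u),\qquad|\varphi''|\le\pi^2M_1^2u(1+2u+2u^2).$$
At distance at least $1/M$ from $0$ we have $u\le1/3$, and therefore
$$|G|\le u^4,\qquad|G'|/s\le5u^4,\qquad|G''|/s^2\le22u^4.$$
At distance at least $l/M$ we have $u\le1/(2l)$. So, over any $1/M$-separated set at distance at least $1/M$ from $0$,
$$\sum u^4\le2\Big(3^{-4}+\sum_{l\ge2}(2l)^{-4}\Big)<0.035.\tag{7}$$
Everywhere, $|G|\le1$ and $|G'|\le s$. At most two nodes lie at distance less than $1/M$ from a given point. Hence
$$\sup_\tau\sum_j\big(|G(\tau-\tau_j)|+|G'(\tau-\tau_j)|/s\big)\le5.\tag{8}$$

Let $F$ be the $N\times2J$ matrix with columns $(e^{-2\pi im\tau_j})_m$ and $(-2\pi im\,s^{-1}e^{-2\pi im\tau_j})_m$. Its range is $\mathcal T_0$, and its entries have modulus at most $4$. The vector $F^Hp$ lists the values $p(\tau_j)$ and $p'(\tau_j)/s$.

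The large sieve inequality [14] gives
$$\sum_{m\in I}\Big|\sum_j\xi_je^{-2\pi im\tau_j}\Big|^2\le(N+M)\|\xi\|^2,$$
so $\|F\|_{\rm op}^2\le34N$.

The Hermitian matrix $D=F^H\operatorname{diag}(\kappa)F$ has unit diagonal. Up to sign, its entries are the values of $G$, $G'/s$ and $G''/s^2$ at the points $\tau_j-\tau_k$. Since $G'(0)=0$, (7) shows that its off-diagonal absolute row sums are at most $27\cdot0.035<0.95$. Thus $D\succeq I_{2J}/20$, and $D^{-1}$ has norm at most $20$ on both $\ell_2$ and $\ell_\infty$.

(a) If $t=F\xi$, then $\|t\|^2\ge M\xi^HD\xi\ge M\|\xi\|^2/20$, while $|t_m|^2\le32J\|\xi\|^2$.

(b) For $d\in\mathbb C^{2J}$ put $t[d]=FD^{-1}d/M$. Then
$$F^H\Gamma t[d]=d,\qquad\|t[d]\|^2\le C\|d\|^2/N,\qquad\|\Gamma t[d]\|_*\le100\|d\|_\infty,$$
where the last bound uses (8). Take $t^m=t[F^He_m]$.

(c) Let $\ell_j=\Gamma t[e_j]$ for $j\le J$. The polynomial in the Fact is $\sum_jv_j\ell_j(\tau)$. For a given $\tau$, choose the phases $v_j$ to align the terms. This gives $\sum_j|\ell_j(\tau)|\le1-c_*\omega(\tau)$.

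Let the $k$-th row of $T^0$ be $t[(h_1(k),\dots,h_J(k),0,\dots,0)]$. Then $V(\tau)=\sum_jh_j\ell_j(\tau)$ has the required properties, and $\|T^0\|^2\le(C/N)\sum_j\|h_j\|^2=CJ/N$. ∎

From now on, set
$$a=4AJ/N,\qquad L=\lceil\log(N/\delta)\rceil.$$
By taking $C_0$ large in (N), we can make **$\nu aL$ smaller than any prescribed absolute constant**.

### 2.2 Near isometry on two subspaces

**Lemma 5.** With probability at least $1-\delta/2$,
$$\tfrac12\|X\|^2\le\|\mathcal BX\|^2\le2\|X\|^2\quad(X\in\mathcal T),\qquad\tfrac N2\le\|Bh\|^2\le2N\quad(\|h\|=1).\tag{9}$$

*Proof.* We use the matrix Chernoff inequality [15] in the following form. Suppose independent positive semidefinite $d\times d$ matrices have norm at most $R$, and their sum has mean $I_d$. Then the spectrum of the sum lies in $[1/2,2]$ except with probability $2de^{-1/(8R)}$.

Apply this to the quadratic forms $X\mapsto|b_m^HX_m|^2$, first on $\mathcal T$ and then on the space of arrays with constant columns. On both spaces $\|X_m\|^2\le a\|X\|^2$, by Lemma 4(a) and $a\ge1/N$. So we may take $R=\nu a$. The total failure probability is at most $6JKe^{-1/(8\nu a)}\le6Ne^{-4L}\le\delta/2$. ∎

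On this event, Cauchy–Schwarz gives $\|\mathcal B^*q\|_*\le\sqrt{2N}\,\|q\|$ for every $q$.

## 3. Sums over self-avoiding paths

Put $\Xi_m=I_K-b_mb_m^H$. These matrices are independent and have mean zero. By (A),
$$\|\Xi_m\|_{\rm op}\le\nu,\qquad\mathbb E\|\Xi_mv\|^2\le\nu\|v\|^2.\tag{10}$$

A *path* is a sequence $\gamma=(m_1,\dots,m_k)$ of **distinct** elements of $I$, with length $|\gamma|=k\in\{1,\dots,L\}$. Suppose we are given a deterministic array $V$ and, for each path $\gamma$, a deterministic vector $p^\gamma\in\mathbb C^I$ that vanishes on the indices of $\gamma$. Assume
$$\|V\|^2\le a,\qquad\max_m\|V_m\|\le a,\qquad\|p^\gamma\|^2\le a,\qquad\|p^\gamma\|_\infty\le a.\tag{11}$$
Define random vectors in $\mathbb C^K$ recursively by
$$Y_{(m)}=\Xi_mV_m,\qquad Y_{(\gamma,m)}=p^\gamma_m\,\Xi_mY_\gamma\quad(m\notin\gamma).\tag{12}$$

**Lemma 6.** Assume $\nu aL\le1$. Let $k\le L$, and let $f_\gamma$ be deterministic vectors of norm at most $1$ in a finite-dimensional Hilbert space. There is an absolute constant $C_3$ such that, for every $\varepsilon>0$,
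$$\mathbb P\Big(\Big\|\sum_{|\gamma|=k}Y_\gamma\otimes f_\gamma\Big\|>\varepsilon^k\Big)\le\Big(\frac{C_3\sqrt{\nu aL}}{\varepsilon}\Big)^{2L}.$$

*Proof.* Denote the sum by $Z$. Put $r=2L/k\ge2$, and write $\|Z\|_{L^r}=(\mathbb E\|Z\|^r)^{1/r}$. By Markov's inequality it suffices to show
$$\|Z\|_{L^r}\le\theta^k,\qquad\theta=C_3\sqrt{\nu aL}.$$

*Step 1: decoupling.* Do the following independently for each $m$. Take independent copies $\Xi_m^1,\dots,\Xi_m^k$ of $\Xi_m$, and independent Bernoulli$(1/k)$ variables $\zeta_m^1,\dots,\zeta_m^k$. Independently of the copies, choose $\iota_m$ uniformly from $\{i:\zeta_m^i=1\}$, or uniformly from $\{1,\dots,k\}$ if that set is empty.

The matrix $\Xi_m^{\iota_m}$ has the law of $\Xi_m$ and is independent of $(\zeta_m,\iota_m)$. We may therefore take $\Xi_m=\Xi_m^{\iota_m}$. Let $\pi_k=1-(1-1/k)^k\ge1/2$ and
$$\tilde\Xi_m^i=(k/\pi_k)\,\zeta_m^i\,\Xi_m^i .$$
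Given $(\zeta_m,\iota_m,\Xi_m)$, the unselected copies have mean zero. Also $\mathbb P(\iota_m=i,\ \zeta_m^i=1)=\pi_k/k$. Hence $\mathbb E[\tilde\Xi_m^i\mid\Xi_m]=\Xi_m$ for every $i$.

Form $\tilde Z$ from $Z$ by using $\tilde\Xi^i_{m_i}$ in place of $\Xi_{m_i}$ at the $i$-th step of each path. The indices in a path are distinct, so the conditional expectation of each product factorizes. Thus $\mathbb E[\tilde Z\mid(\Xi_m)_m]=Z$, and Jensen's inequality gives $\|Z\|_{L^r}\le\|\tilde Z\|_{L^r}$.

The matrices $\tilde\Xi_m^i$ are independent over all pairs $(i,m)$ and have mean zero. By (10),
$$\|\tilde\Xi_m^i\|_{\rm op}\le2k\nu,\qquad\mathbb E\|\tilde\Xi_m^iv\|^2\le4k\nu\|v\|^2.\tag{13}$$

*Step 2: a one-step inequality.* Let $\xi_m$ be independent mean-zero vectors with $\sum_m\mathbb E\|\xi_m\|^2\le\alpha^2$ and $\|\xi_m\|\le\beta$. Let $(\Phi_m)$ be a family of random linear maps, independent of $(\xi_m)$, with $\|\Phi_mv\|_{L^r}\le\Lambda\|v\|$ for each fixed $v$. The $\Phi_m$ may depend on one another. We claim that
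$$\Big\|\sum_m\Phi_m\xi_m\Big\|_{L^r}\le C\Lambda\max(\sqrt r\,\alpha,\ r\beta).\tag{14}$$

Pinelis's form of Rosenthal's inequality [16, Theorem 4.1] gives, for independent mean-zero Hilbert-valued $Z_m$ and $r\ge2$,
$$\Big\|\sum Z_m\Big\|_{L^r}\le C\sqrt r\Big(\sum\mathbb E\|Z_m\|^2\Big)^{1/2}+Cr\Big(\sum\mathbb E\|Z_m\|^r\Big)^{1/r}.$$
Apply it conditionally on $(\Phi_m)$, and then take the $L^r$ norm over $(\Phi_m)$. By Minkowski's inequality in $L^{r/2}$, the first term contributes at most $C\sqrt r\Lambda\alpha$. By Fubini's theorem, the second contributes at most
$$Cr\Lambda\,\alpha^{2/r}\beta^{1-2/r}=C\Lambda\,r^{1/r}(\sqrt r\alpha)^{2/r}(r\beta)^{1-2/r}.$$
Since $r^{1/r}\le2$, this proves (14).

*Step 3: backward induction.* For $|\gamma|=k$ put $\Phi_\gamma v=v\otimes f_\gamma$. For $|\gamma|=i<k$ put
$$\Phi_\gamma v=\sum_{m\notin\gamma}\Phi_{(\gamma,m)}\big(p_m^\gamma\,\tilde\Xi_m^{i+1}v\big).$$
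Then $\Phi_\gamma$ depends only on the matrices $\tilde\Xi^l_m$ with $l>|\gamma|$, and $\tilde Z=\sum_m\Phi_{(m)}(\tilde\Xi_m^1V_m)$.

For a unit vector $v$, take $\xi_m=p_m^\gamma\tilde\Xi_m^{i+1}v$. By (11) and (13), we may use $\alpha^2=4k\nu a$ and $\beta=2k\nu a$. Since $kr=2L$ and $\nu aL\le1$,
$$\max(\sqrt r\alpha,\ r\beta)\le4\sqrt{\nu aL}.$$
Backward induction with (14) gives $\|\Phi_\gamma v\|_{L^r}\le\theta^{k-|\gamma|}\|v\|$. One more application, with $\xi_m=\tilde\Xi^1_mV_m$ and the same $\alpha$ and $\beta$, gives $\|\tilde Z\|_{L^r}\le\theta^k$. ∎

## 4. The dual certificate

**Proposition 7.** Assume (A), (S) and (N). With probability at least $1-\delta$, (9) holds and there is $q\in\mathbb C^I$ such that $Q=\mathcal B^*q$ satisfies
$$Q(\tau_j)=h_j,\qquad\|Q(\tau)\|\le1-\tfrac{c_*}2\,\omega(\tau),\qquad\|q\|\le4\sqrt a=8\sqrt{AJ/N}.$$

*Proof.* Let $V=\Gamma T^0$ be the array from Lemma 4(c), and put $\varepsilon=c_*/(200A)$.

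*Step 1: corrections that avoid a path.* Let $P$ be the $N\times N$ matrix with columns $\Gamma t^m$. By Lemma 4(a) and (b), its entries have modulus at most $a/4$, and $w-Pw$ is null for every $w\in\mathbb C^I$.

Fix a path $\gamma=(m_1,\dots,m_k)$ with index set $S$. The principal submatrix $P_{SS}$ has $\ell_1\to\ell_1$ norm at most $La/4\le1/2$. By a Neumann series, there is $w$ supported on $S$, with $\|w\|_1\le2$, such that $w-Pw$ agrees with $e_{m_k}$ on $S$. Define
$$u^\gamma=w-Pw,\qquad t^\gamma=\sum_{m\in S}w_mt^m,\qquad p^\gamma=(Pw)\mathbf 1_{I\setminus S},\qquad\rho^\gamma=(Pw)\mathbf 1_S .$$
These vectors are deterministic. The vector $u^\gamma$ is null, $t^\gamma$ lies in $\mathcal T_0$, and
$$e_{m_k}=p^\gamma+u^\gamma,\qquad p^\gamma=\Gamma t^\gamma-\rho^\gamma.\tag{15}$$
From $\|w\|_1\le2$ and Lemma 4 we obtain
$$\|t^\gamma\|\le\sqrt a,\qquad\|Pw\|_\infty\le a,\qquad\|\rho^\gamma\|\le a\sqrt L,\qquad\|u^\gamma\|_*\le4A.\tag{16}$$
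In particular, $p^\gamma$ vanishes on $\gamma$ and (11) holds. Define $Y_\gamma$ by (12).

*Step 2: a telescoping identity.* For $f\in\mathbb C^I$, identify $Y\otimes f$ with the array $(f_mY)_m$. Put $V^0=V$. For $1\le k\le L$, with all sums taken over $|\gamma|=k$, put
$$V^k=\sum Y_\gamma\otimes p^\gamma,\quad U^k=\sum Y_\gamma\otimes u^\gamma,\quad T^k=\sum Y_\gamma\otimes t^\gamma,\quad R^k=\sum Y_\gamma\otimes\rho^\gamma.$$
Then $U^k$ is null, $T^k\in\mathcal T$, and $V^k=\Gamma T^k-R^k$.

The $m$-th column of $V^{k-1}-\mathcal B^*\mathcal BV^{k-1}$ is $\Xi_mV^{k-1}_m$. By (12), and because $p^\gamma$ vanishes on $\gamma$, this equals the sum of $Y_\gamma$ over all paths of length $k$ ending at $m$. By (15),
$$V^{k-1}-\mathcal B^*\mathcal BV^{k-1}=V^k+U^k .$$
Summing over $k$, the vector $q^0=\sum_{k=0}^{L-1}\mathcal BV^k$ satisfies
$$\mathcal B^*q^0=V-V^L-\sum_{k=1}^LU^k.\tag{17}$$

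*Step 3: estimates.* Choose $C_0$ so large that $C_3\sqrt{\nu aL}\le e^{-2}\varepsilon$. For each $k\le L$, apply Lemma 6 with each of the choices
$$f_\gamma=\frac{t^\gamma}{\sqrt a},\qquad f_\gamma=\frac{\rho^\gamma}{a\sqrt L},\qquad f_\gamma=\frac{u^\gamma(\tau)}{4A}\quad(\tau\in\Omega).$$
By (16), these have norm at most $1$. The total failure probability is at most $(4N+2)Le^{-4L}\le\delta/2$.

Combining this with (5) and Lemma 5, with probability at least $1-\delta$ we have (9) and
$$\|T^k\|\le\varepsilon^k\sqrt a,\qquad\|R^k\|\le\varepsilon^ka\sqrt L,\qquad\|U^k\|_*\le8A\varepsilon^k\qquad(1\le k\le L).$$
We work on this event. Recall that $\mathcal B\Gamma=\Gamma\mathcal B$, $\|\mathcal B\|_{\rm op}\le\sqrt\nu$ and $\nu aL\le1$. Setting $R^0=0$, we get for $0\le k\le L$
$$\|\mathcal BV^k\|\le\sqrt2\,\|T^k\|+\sqrt\nu\,\|R^k\|\le3\varepsilon^k\sqrt a,\qquad\|V^k\|\le2\varepsilon^k\sqrt a.\tag{18}$$

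*Step 4: exact interpolation.* By (9), the compression of $\mathcal B^*\mathcal B$ to $\mathcal T$ is invertible. So there is $X\in\mathcal T$ such that $\mathcal B^*\mathcal BX-V^L$ is null. Put $q^1=\mathcal BX$. Then
$$\|q^1\|^2=\langle V^L,X\rangle\le\sqrt2\,\|V^L\|\,\|q^1\|,$$
so $\|q^1\|\le\sqrt2\|V^L\|$. Since $\varepsilon^{L-1}\le e/N$,
$$\|\mathcal B^*q^1-V^L\|_*\le3\sqrt N\,\|V^L\|\le12\sqrt{AJ}\,\varepsilon^L\le4A\varepsilon .$$

Let $q=q^0+q^1$. By (18), $\|q\|\le4\sqrt a$. By (17), $Q-V$ is null and $\|Q-V\|_*\le20A\varepsilon=c_*/10$. Now (6) and Lemma 4(c) give the remaining claims. ∎

## 5. Proof of Theorem 1

Fix $B$ and $q$ as in Proposition 7. Define
$$\mathcal W=\{w\in\mathbb C^I:\mathcal B^*w\text{ is null}\}=(\mathcal B\mathcal T)^\perp,\qquad\mathcal C=\{w\in\mathcal W:\|\mathcal B^*w\|_*\le c_*\lambda/10\}.$$
The space $\mathcal W$ has complex codimension at most $2JK$.

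*Step 1: a deterministic bound.* This is the standard subgradient argument for proximal denoising; compare [17].

Let $w\in\mathcal C$ and $g=\lambda q+w$. By (6) and Proposition 7, we have $\|\mathcal B^*g\|_*\le\lambda$ and $(\mathcal B^*g)(\tau_j)=\lambda h_j$. Therefore
$$\operatorname{Re}\langle g,\hat x-x^\circ\rangle\le\lambda\|\hat X\|_{\mathcal A}-\lambda\sum_jc_j\le\lambda\|\hat X\|_{\mathcal A}-\lambda\|X^\circ\|_{\mathcal A}\le\operatorname{Re}\langle y-\hat x,\hat x-x^\circ\rangle .$$
The last inequality is the first-order optimality condition for (2). Substituting $y=x^\star+z$ gives
$$2\operatorname{Re}\langle\hat x-x^\star,\hat x-x^\circ\rangle\le2\operatorname{Re}\langle z-g,\hat x-x^\circ\rangle\le\|z-g\|^2+\|\hat x-x^\circ\|^2.$$
The left side equals $\|\hat x-x^\star\|^2+\|\hat x-x^\circ\|^2-\|x^\circ-x^\star\|^2$. Minimizing over $w$, we obtain
$$\|\hat x-x^\star\|^2\le\|x^\circ-x^\star\|^2+\big(\lambda\|q\|+\operatorname{dist}(z,\mathcal C)\big)^2.\tag{19}$$

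*Step 2: $\mathcal C$ has Gaussian measure at least $e^{-J}$ in $\mathcal W$.* Let $z'$ be the orthogonal projection of $z$ onto $\mathcal W$. Let $\mathcal N$ be a $\frac12$-net of the unit sphere of $\mathbb C^K$ with $|\mathcal N|\le25^K$. By (5),
$$\|\mathcal B^*z'\|_*\le4\max_{\tau\in\Omega,\ h\in\mathcal N}\big|\operatorname{Re}\,h^H(\mathcal B^*z')(\tau)\big|.$$
The maximum involves at most $H=4N\cdot25^K$ centered, jointly Gaussian real variables. By (9), each has variance at most $\sigma^2\|Bh\|^2/2\le\sigma^2N$. So each exceeds $c_*\lambda/40$ in modulus with probability at most
$$2\exp\Big(-\frac{c_*^2\lambda^2}{3200\,\sigma^2N}\Big)\le\frac J{2H},$$
provided $C_1$ is large enough.

Šidák's inequality [18] states that $\mathbb P(|G_i|\le u_i\text{ for all }i)\ge\prod_i\mathbb P(|G_i|\le u_i)$ for centered, jointly Gaussian $G_i$. Hence
$$\mathbb P(z'\in\mathcal C)\ge\Big(1-\frac J{2H}\Big)^H\ge e^{-J}.$$

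*Step 3: concentration.* For a 1-Lipschitz function $f$, Gaussian concentration gives $\mathbb P(\pm(f(z)-\mathbb Ef(z))\ge\sigma\sqrt t)\le e^{-t}$ for each sign.

The 1-Lipschitz function $f(z)=\operatorname{dist}(z',\mathcal C)$ vanishes with probability at least $e^{-J}$. The lower tail bound therefore forces $\mathbb Ef\le\sigma\sqrt J$. Since $\mathbb E\|z-z'\|^2\le2JK\sigma^2$, we get $\mathbb E\operatorname{dist}(z,\mathcal C)\le3\sigma\sqrt{JK}$.

By the upper tail bound, with probability at least $1-e^{-t}$,
$$\operatorname{dist}(z,\mathcal C)\le3\sigma\sqrt{JK}+\sigma\sqrt t .$$
Insert this and $\|q\|\le8\sqrt{AJ/N}$ into (19). Since $\sigma^2JK\le\lambda^2J/N$, the theorem follows. ∎

## 6. Proof of Theorem 2

We use Fano's inequality in the following form. Fix $B$. Let $X^\circ$ be drawn from a finitely supported prior, together with a label that is uniform on $H\ge16$ values. Suppose that

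1. signals $\mathcal BX^\circ$ with different labels are at squared distance at least $\Delta^2$; and
2. $\mathbb E\|\mathcal BX^\circ\|^2\le\frac14\sigma^2\log H$.

The Kullback–Leibler divergence of $\mathcal{CN}(x,\sigma^2I_N)$ from $\mathcal{CN}(0,\sigma^2I_N)$ is $\|x\|^2/\sigma^2$. So the mutual information between the label and $y$ is at most $\frac14\log H$. Fano's inequality, applied to the label of the signal nearest to $\tilde x$, gives $\|\tilde x-x^\circ\|^2\ge\Delta^2/4$ with probability at least $1/2$.

We construct two priors that do not depend on $B$. For each, conditions 1 and 2 hold with probability at least $1/2$ over $B$. Averaging then gives a deterministic $X^\circ$ whose squared error is at least $\Delta^2/4$ with probability at least $1/4$.

**The term $JK$.** Fix $\tau_j=j/J$. The arrays (1) with these frequencies form a subspace of $\mathcal T$ of complex dimension $JK$. By a volume argument, its ball of radius $\varrho=\sigma\sqrt{JK}/2$ contains a $\varrho/4$-separated set of size $H\ge4^{2JK}$.

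Take the uniform prior on this set, with each point as its own label. On the event (9), condition 1 holds with $\Delta^2=\varrho^2/32$. Condition 2 holds because $2\varrho^2\le\frac14\sigma^2\log H$. Thus $\Delta^2/4=\sigma^2JK/512$.

**The term $J\log(N/J)$.** Let $R=\lfloor N/(5J)\rfloor$. By (N), we may assume $R\ge2^{16}$ and $\log R\ge\frac12\log(N/J)$. For $l\in\{0,\dots,R-1\}^J$ and $\epsilon\in\{\pm1\}^J$, put
$$\tau_j(l)=\frac{5((j-1)R+l_j)}N,\qquad\phi^{l,\epsilon}_m=\sum_j\epsilon_je^{-2\pi im\tau_j(l)}.$$
These frequencies satisfy (S), because $5/N\ge1/M$. Exponentials with distinct frequencies of this form are orthogonal on $I$.

A greedy choice gives a set $\mathcal L$ of vectors $l$ with pairwise Hamming distance at least $J/2$ and
$$H=|\mathcal L|\ge\frac{R^J}{2^JR^{J/2}}\ge R^{J/4}.$$

For uniformly random signs, $\mathbb E|\phi_m^{l,\epsilon}|^2=J$ and $\mathbb E|\phi_m^{l,\epsilon}|^4\le3J^2$. Call $\epsilon$ *good for $l$* if $\sum_m|\phi_m^{l,\epsilon}|^4\le6J^2N$. By Markov's inequality, at least half of the sign vectors are good.

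Draw the label $l$ uniformly from $\mathcal L$, and draw $\epsilon$ uniformly among the good signs. Under this prior, $\mathbb E|\phi_m^{l,\epsilon}|^2\le2J$. Set $h_j=\epsilon_je_1$ and $c_j=\alpha$, where $\alpha^2=\sigma^2\log R/(64N)$. The signal is
$$x_m^\circ=\alpha\,\overline{b_m(1)}\,\phi_m^{l,\epsilon}.$$

By Lemma 5, $\sum_m|b_m(1)|^2\le2N$ with probability at least $3/4$. In that case
$$\mathbb E\|x^\circ\|^2\le4\alpha^2JN\le\tfrac14\sigma^2\log H,$$
which is condition 2.

For condition 1, let $d=\phi^{l,\epsilon}-\phi^{l',\epsilon'}$, where $l\ne l'$ lie in $\mathcal L$ and the signs are good. Orthogonality gives $\|d\|^2\ge JN$, and goodness gives $\sum_m|d_m|^4\le96J^2N$.

Independent nonnegative variables satisfy
$$\mathbb P\Big(\sum Z_m\le\sum\mathbb EZ_m-u\Big)\le\exp\Big(-\frac{u^2}{2\sum\mathbb EZ_m^2}\Big),$$
by Chernoff's method and $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Apply this to $Z_m=|b_m(1)|^2|d_m|^2$, using $\mathbb E|b_m(1)|^4\le\nu$. We get
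$$\mathbb P\Big(\sum_m|b_m(1)|^2|d_m|^2<\frac{JN}2\Big)\le e^{-N/(768\nu)}.$$
There are at most $N^{2J}$ such differences, and $N^{2J}e^{-N/(768\nu)}\le1/4$ by (N). So with probability at least $3/4$, condition 1 holds with $\Delta^2=\alpha^2JN/2$. Thus $\Delta^2/4=\sigma^2J\log R/512$.

Taking the larger of the two lower bounds proves the theorem. ∎

## 7. Proof of Theorem 3

Work on the event of Proposition 7. Suppose that $\mathcal BX=x^\circ$ and $\|X\|_{\mathcal A}\le\|X^\circ\|_{\mathcal A}$. By compactness and Carathéodory's theorem, there is a finite decomposition $X=\sum_lc_l'\Psi(h_l',\tau_l')$ with $c'_l>0$ and $\sum c_l'=\|X\|_{\mathcal A}$. Then
$$\|X^\circ\|_{\mathcal A}\le\sum_jc_j=\operatorname{Re}\langle Q,X^\circ\rangle=\operatorname{Re}\langle Q,X\rangle\le\|X\|_{\mathcal A}-\frac{c_*}2\sum_lc_l'\,\omega(\tau_l').$$
So every $\tau_l'$ is one of the $\tau_j$. Hence $X-X^\circ\in\mathcal T$, and (9) gives $X=X^\circ$.

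For the converse we adapt the Dirac comb example of [11, 12]. Let $f_1,\dots,f_K$ be the orthonormal Fourier basis of $\mathbb C^K$. Let $b_m=\sqrt\nu f_k$ with probability $1/\nu$ for each $k$, and let $b_m=0$ otherwise. Then (A) holds, and the coherence is $\mu=\nu/K$.

Take $\tau_j=j/J$, $h_j=f_1$ and $c_j=1$. The column $X_m^\circ$ equals $Jf_1$ if $J$ divides $m$, and is zero otherwise. There are at most $2N/J$ nonzero columns, so
$$\mathbb P(\mathcal BX^\circ=0)\ge(1-1/\nu)^{2N/J}\ge e^{-4N/(\nu J)}.$$
Recovery fails on this event. Its probability is at most $\delta$ only if $N\ge\frac14\nu J\log(1/\delta)$. ∎

## 8. Separation $1/N$ is not sufficient

**Proposition 8.** Let $K=1$, $b_m=1$ and $x^\star=\varrho x'$, where $x'_m=1-e^{-2\pi im/(4M)}$. This is the model (1) with $J=2$ and separation $1/(N-1)>1/N$. For every $\lambda>0$ and every $z$,
$$\liminf_{\varrho\to\infty}\|\hat x-x^\star\|\ge\lambda/\sqrt2-\|z\|.$$

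*Proof.* Put $r=y-\hat x$. Optimality in (2) gives $\|r\|\le\|r\|_*\le\lambda$ and $\operatorname{Re}\langle r,\hat x\rangle=\lambda\|\hat x\|_{\mathcal A}$.

Let $g$ be the array with $g(\tau)=\lambda\cos(4\pi M\tau)$. Since $\|g\|_*=\lambda$, we have $\operatorname{Re}\langle g-r,\hat x\rangle\le0$. Substitute $\hat x=\varrho x'+z-r$, divide by $\varrho$, and let $\varrho\to\infty$. Every limit point $r^\infty$ of $r$ then satisfies
$$\operatorname{Re}\langle r^\infty,x'\rangle\ge\operatorname{Re}\langle g,x'\rangle=2\lambda .$$

So $f(\tau)=\operatorname{Re}r^\infty(\tau)/\lambda$ is a real trigonometric polynomial of degree at most $2M$ with $|f|\le1$, $f(0)=1$ and $f(1/(4M))=-1$. The Bernstein–Szegő inequality $f'^2\le(4\pi M)^2(1-f^2)$ shows that $\arccos f$ is $4\pi M$-Lipschitz. This forces $f(\tau)=\cos(4\pi M\tau)$ on $[0,1/(4M)]$, and hence everywhere.

By Parseval's identity, $\|r^\infty\|^2\ge\lambda^2/2$. Since $\hat x-x^\star=z-r$, the claim follows. ∎

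This design satisfies all the assumptions of [1], and there $\lambda=2\eta\sigma\sqrt{N\log N}$. Also $\|z\|\le2\sigma\sqrt N$ with probability at least $3/4$. For large $N$ and then large $\varrho$, the mean squared error therefore exceeds $\eta^2\sigma^2\log N$ with probability at least $1/2$. So (3) fails at separation $1/N$. We do not determine the smallest admissible separation between $1/(N-1)$ and $1/M=4/(N-1)$.

## References

1. S. Li, M. B. Wakin, G. Tang. Atomic norm denoising for complex exponentials with unknown waveform modulations. arXiv:1902.05238.
2. G. Tang, B. N. Bhaskar, B. Recht. Near minimax line spectral estimation. *IEEE Trans. Inf. Theory*, 2015. arXiv:1303.4348.
3. D. Yang, G. Tang, M. B. Wakin. Super-resolution of complex exponentials from modulations with unknown waveforms. *IEEE Trans. Inf. Theory*, 2016. arXiv:1601.03712.
4. E. J. Candès, C. Fernandez-Granda. Towards a mathematical theory of super-resolution. *Comm. Pure Appl. Math.*, 2014.
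5. E. J. Candès, C. Fernandez-Granda. Super-resolution from noisy data. *J. Fourier Anal. Appl.*, 2013. arXiv:1211.0290.
6. M. A. Suliman, W. Dai. Mathematical theory of atomic norm denoising in blind two-dimensional super-resolution. arXiv:2006.05291.
7. J. Chen, W. Gao, S. Mao, K. Wei. Vectorized Hankel lift: a convex approach for blind super-resolution of point sources. arXiv:2008.05092.
8. H. Wang, J. Chen, H. Fan, Y. Zhao, L. Yu. Simultaneous blind demixing and super-resolution via vectorized Hankel lift. arXiv:2401.11805.
9. C. Poon, N. Keriven, G. Peyré. The geometry of off-the-grid compressed sensing. arXiv:1802.08464.
10. D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inf. Theory*, 2011.
11. E. J. Candès, Y. Plan. A probabilistic and RIPless theory of compressed sensing. *IEEE Trans. Inf. Theory*, 2011.
12. E. J. Candès, J. Romberg, T. Tao. Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information. *IEEE Trans. Inf. Theory*, 2006.
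13. T. Rothvoss. Constructive discrepancy minimization for convex sets. *SIAM J. Comput.*, 2017.
14. H. L. Montgomery, R. C. Vaughan. The large sieve. *Mathematika*, 1973.
15. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.
16. I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.*, 1994.
17. S. Oymak, B. Hassibi. Sharp MSE bounds for proximal denoising. *Found. Comput. Math.*, 2016.
18. Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.*, 1967.
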